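\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\AK}{{\mathcal A}_K}
\newcommand{\Cf}{{\mathcal C}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\begin{document}

\title[$\{x,x+y,xy\}$ patterns in fields]{A short proof of the Bergelson--Moreira theorem on $\{x,x+y,xy\}$ patterns in fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergelson and Moreira showed that every finite coloring of a countably infinite field admits many monochromatic triples $\{x,x+y,xy\}$, where ``many'' refers to upper density along any prescribed double F\o lner sequence. We prove this theorem, and the ergodic theorem behind it, by one second moment computation with an invariant mean. The argument uses no correspondence principle, no mean ergodic theorem, no Hilbert space decomposition and no result of van der Waerden type.
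\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Schur \cite{Schur}, every finite coloring of $\N$ has a monochromatic triple $\{x,y,x+y\}$, and therefore also one of the form $\{x,y,xy\}$. Patterns which mix the two operations are much harder to find. For fields, Bergelson and Moreira \cite{BM1} obtained the following result. Throughout, $K$ is a countably infinite field and $K^*=K\setminus\{0\}$.

\begin{theorem}[{\cite[Theorem 1.2]{BM1}}]\label{thm_main}
For every finite coloring of $K$ there are $x,y\in K$, outside any given finite set, such that $x$, $x+y$ and $xy$ are distinct and of one color.
\end{theorem}

The full form of their theorem says how abundant such pairs are. It is stated in terms of the following notion.

\begin{definition}
Non-empty finite sets $F_N\subset K$ form a \emph{double F\o lner sequence} if, for every $s\in K^*$, both $|F_N\cap(F_N+s)|/|F_N|$ and $|F_N\cap sF_N|/|F_N|$ tend to $1$. For $E\subset K$, we write $\bar d(E)$ and $\underline d(E)$ for the upper and lower limits of $|E\cap F_N|/|F_N|$.
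\end{definition}

\begin{theorem}[{\cite[Theorem 4.1]{BM1}}]\label{thm_full}
Fix a double F\o lner sequence in $K$. Every finite coloring of $K$ has a color $C$ for which there is a set $D$ with $\bar d(D)>0$ such that
$$\bar d\big(\{v\in K:\{u,u+v,uv\}\subset C\}\big)>0\qquad\text{for all }u\in D.$$
\end{theorem}

Behind this lies an ergodic theorem for the affine group $\AK$, which is generated by the maps $A_t:x\mapsto x+t$ and $M_a:x\mapsto ax$ with $t\in K$, $a\in K^*$. For countably additive measures, the next statement is \cite[Theorem 1.4]{BM1}.

\begin{theorem}\label{thm_ergodic}
Let $\AK$ act on a set $\Omega$, preserving an algebra $\mathcal B$ of subsets and a finitely additive probability measure $\mu$ on $\mathcal B$. For every double F\o lner sequence $(F_N)$ and every $B\in\mathcal B$, the limit
$$\lim_{N\to\infty}\frac1{|F_N|}\sum_{u\in F_N}\mu(A_{-u}B\cap M_{1/u}B)$$
exists and is at least $\mu(B)^2$.\footnote{A term with $u=0$ may be given any fixed value.}
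\end{theorem}

The purpose of this paper is to give a short proof of these three theorems.

The proof in \cite{BM1} passes to a measure preserving system through a correspondence principle, built on the Gelfand, Riesz and Banach--Stone theorems. It then splits $L^2$ according to the translation invariant functions. The two parts are handled by the mean ergodic theorem, a van der Corput lemma and a commutation lemma for two projections. Finally, the coloring statement is reached through sets of recurrence and a refinement of the coloring. Kousek \cite{Kousek} extended this scheme to polynomial patterns, and \cite{BM2} has a variant based on minimal idempotent ultrafilters.

Much more is now known about the existence of such patterns. Moreira \cite{Moreira} found monochromatic triples $\{x,x+y,xy\}$ in $\N$, by a method which also applies to fields, and Alweiss \cite{Alweiss} gave another proof. These arguments are short, but they rest on van der Waerden's theorem and its polynomial extension, respectively, and they do not address the densities in Theorem \ref{thm_full}. Density theorems in $\N$ were proved by Richter \cite{Richter} and by Richter and Tsinas \cite{RT}, using Fourier analysis and ergodic theory. The larger pattern $\{x,y,x+y,xy\}$ was found in $\Q$ by Bowen and Sabok \cite{BS}, and a proof of Hindman's conjecture on finite sums and products in $\N$ has recently been announced \cite{OpenAI}.

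Our proof is based on one observation. The maps $g_u=M_uA_{-u}$, which send $u+v$ to $uv$, form only a curve in $\AK$. However, when $c$ and $u$ are averaged in the right order, the quotient $g_{bu}^{-1}g_{cu}$ is distributed \emph{exactly} according to a two-sided invariant mean on the whole group. Hence $g_{b_1u},\dots,g_{b_nu}$ have the same second moments as independent samples from $\AK$, and the proof of the weak law of large numbers identifies the limit in one step. Neither completeness nor countable additivity plays a role, so the result applies directly to subsets of $K^r$.

Several ingredients are borrowed. Identity \eqref{eq_quotient} below is the one used in \cite[Lemma 3.2]{BM1}, and averaging over dilates before applying the Cauchy--Schwarz inequality is van der Corput's idea. The description of the mean of a positive definite function as a least norm goes back to Alaoglu and Birkhoff \cite{AB} and Godement \cite{Godement}. Taking the product of the colors is a form of Bergelson's coloring trick \cite{Bergelson}, and underlies \cite[Lemma 4.3]{BM1}. None of these results is assumed here. The only outside facts needed for the three theorems are the existence of ultrafilter limits and of invariant means on abelian groups.

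Section \ref{sec_prelim} fixes the notation. Theorem \ref{thm_ergodic} is proved in Section \ref{sec_main}, and Theorems \ref{thm_main} and \ref{thm_full} in Section \ref{sec_color}. In Section \ref{sec_remarks} we recover the density theorem and the norm convergence theorem of \cite{BM1}.

\section{Preliminaries}\label{sec_prelim}

\subsection{The affine group}
Each element of $\AK$ is uniquely of the form $A_tM_a:x\mapsto ax+t$, and
\begin{equation}\label{eq_law}
(A_sM_b)(A_tM_a)=A_{s+bt}M_{ba}.
\end{equation}
For $u\in K^*$ let $g_u=M_uA_{-u}$. Since $g_u(x)=ux-u^2$ and $g_u^{-1}(y)=y/u+u$, we have
\begin{equation}\label{eq_quotient}
g_u^{-1}g_{au}=A_{(1-a^2)u}M_a\qquad(a,u\in K^*).
\end{equation}

\subsection{Invariant means}\label{sec_means}
An \emph{invariant mean} is a positive linear functional $\varphi\mapsto\E_x\varphi(x)$ on the bounded real functions on $K$ such that $\E_x1=1$ and
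$$\E_x\varphi(ax+t)=\E_x\varphi(x)\qquad(a\in K^*,\ t\in K).$$
It defines an affinely invariant, finitely additive probability measure $m(E)=\E_x1_E(x)$. All points have the same measure and $K$ is infinite, so finite sets are null. We may therefore ignore finitely many values of a variable being averaged, and in particular the value $0$.

An iterated mean such as $\E_x\E_y$ is evaluated from the inside out, and we never change the order. It is again a positive linear functional which sends $1$ to $1$. Consequently the square of the mean of a function is at most the mean of its square.

Invariant means exist. Indeed, the abelian groups $(K,+)$ and $(K^*,\times)$ have means $\E^+$ and $\E^\times$ invariant under their own group operations \cite[\S1.2]{Greenleaf}. The functional $\varphi\mapsto\E^\times_b\E^+_y\varphi(by)$ is then an invariant mean, because $aby+t=ab\big(y+t/(ab)\big)$.

A double F\o lner sequence $(F_N)$ and a non-principal ultrafilter $\omega$ on $\N$ also give an invariant mean, namely
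\begin{equation}\label{eq_mean}
\E_x\varphi(x)=\lim_{N\to\omega}\frac1{|F_N|}\sum_{x\in F_N}\varphi(x).
\end{equation}
As $\omega$ varies, the right side runs through all the limit points of the sequence of averages. In particular $\underline d(E)\le m(E)\le\bar d(E)$, and for a given $E$ either bound is attained by some $\omega$.

\section{Proof of the main ergodic theorem}\label{sec_main}

The following statement contains all of the work.

\begin{theorem}\label{thm_key}
Let $\AK$ act linearly on a real vector space, preserving a positive semidefinite symmetric bilinear form $\langle\cdot,\cdot\rangle$. Let $f$ be a vector with $\|f\|^2=\langle f,f\rangle\le1$, and let $\Cf$ be the convex hull of its orbit. Then, for every invariant mean,
$$\E_u\langle g_uf,f\rangle=\inf_{w\in\Cf}\|w\|^2.$$
\end{theorem}

\begin{proof}
For a bounded function $\Phi$ on $\AK$ write $\E_h\Phi(h)=\E_a\E_t\Phi(A_tM_a)$. This mean is invariant under left and right multiplication: by \eqref{eq_law}, either one dilates $a$ and, for fixed $a$, changes $t$ by an affine map. Put
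$$\kappa=\E_h\langle hf,f\rangle,\qquad\Lambda=\E_u\langle g_uf,f\rangle.$$
Two-sided invariance gives $\E_h\langle hgf,g'f\rangle=\kappa$ for all $g,g'\in\AK$, and so $\E_h\langle hw,w'\rangle=\kappa$ for all $w,w'\in\Cf$. By the Cauchy--Schwarz inequality, every $w\in\Cf$ therefore satisfies
\begin{equation}\label{eq_stable}
\big(\langle w,f\rangle-\kappa\big)^2=\big(\E_h\langle w-hw,f\rangle\big)^2\le\E_h\|w-hw\|^2=2\big(\|w\|^2-\kappa\big).
\end{equation}

Next, fix $b\in K^*$. Substituting $c=ab$, replacing $u$ by $u/b$ and using \eqref{eq_quotient}, we get
\begin{equation}\label{eq_pair}
\E_c\E_u\langle g_{cu}f,g_{bu}f\rangle=\E_a\E_u\langle A_{(1-a^2)u}M_af,f\rangle=\kappa.
\end{equation}
In the last step we ignored $a=\pm1$ and substituted $t=(1-a^2)u$.

Now let $n\in\N$, write $\mathbf E=\E_{b_1}\cdots\E_{b_n}\E_u$, and consider
$$W=\frac1n\sum_{i=1}^ng_{b_iu}f\in\Cf.$$
Dilation invariance in $u$ gives $\mathbf E\langle W,f\rangle=\Lambda$. For $i<j$ the variable $b_j$ is averaged before $b_i$, so $\mathbf E\langle g_{b_ju}f,g_{b_iu}f\rangle=\kappa$ by \eqref{eq_pair}. Expanding the square and using $|\kappa|\le1$, we obtain
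\begin{equation}\label{eq_second}
\mathbf E\|W\|^2=\kappa+\frac{\|f\|^2-\kappa}n\le\kappa+\frac2n.
\end{equation}
Applying \eqref{eq_stable} to $w=W$ now yields
$$(\Lambda-\kappa)^2\le\mathbf E\big(\langle W,f\rangle-\kappa\big)^2\le\frac4n.$$
As $n$ is arbitrary, $\Lambda=\kappa$. Finally, $\inf_{w\in\Cf}\|w\|^2$ is at least $\kappa$ by \eqref{eq_stable} and at most $\kappa$ by \eqref{eq_second}.
\end{proof}

\begin{corollary}\label{cor_measure}
For $\mu$ and $B$ as in Theorem \ref{thm_ergodic}, the number
$$\E_u\,\mu(A_{-u}B\cap M_{1/u}B)$$
is the same for all invariant means, and it is at least $\mu(B)^2$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm_key} to $f=1_B$ in the space of simple functions, with the form $\langle1_S,1_{S'}\rangle=\mu(S\cap S')$ and the action $g1_S=1_{gS}$. We have $\langle g_uf,f\rangle=\mu(A_{-u}B\cap M_{1/u}B)$. The infimum in Theorem \ref{thm_key} does not involve the mean, and $\|w\|^2\ge\langle w,1\rangle^2=\mu(B)^2$ for every $w\in\Cf$.
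\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ergodic}]
By Corollary \ref{cor_measure}, applied to the means \eqref{eq_mean}, the bounded sequence of averages has only one limit point, and that point is at least $\mu(B)^2$.
\end{proof}

\section{Proof of Theorems \ref{thm_main} and \ref{thm_full}}\label{sec_color}

Both theorems follow from a statement about an arbitrary invariant mean. For $C\subset K$ and $u\in K^*$ let
$$D_u(C)=(C-u)\cap(C/u)=\{v\in K:u+v\in C,\ uv\in C\}.$$

\begin{theorem}\label{thm_color}
Let $m$ be the measure defined by an invariant mean. Every finite coloring of $K$ has a color $C$ for which the set
$$D=\{u\in C\cap K^*:m(D_u(C))>0\}$$
satisfies $m(D)>0$.
\end{theorem}

\begin{proof}
Let $C_1,\dots,C_r$ be the colors of positive measure. Their union has measure $1$. For $S\subset K^r$ put
$$\mu(S)=\E_{v_1}\cdots\E_{v_r}1_S(v_1,\dots,v_r).$$
This finitely additive probability measure is preserved by the diagonal action of $\AK$, and $\mu(S_1\times\dots\times S_r)=\prod_im(S_i)$. Corollary \ref{cor_measure}, with $B=C_1\times\dots\times C_r$, gives
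$$\E_u\prod_{i=1}^rm\big(D_u(C_i)\big)\ge\prod_{i=1}^rm(C_i)^2>0.$$
The product on the left lies in $[0,1]$, so the set $R$ of those $u\in K^*$ for which it is positive has $m(R)>0$. Choose $i\le r$ with $m(R\cap C_i)>0$ and take $C=C_i$. Then $D\supset R\cap C_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_full}]
Apply Theorem \ref{thm_color} to a mean of the form \eqref{eq_mean}, and recall that $\bar d\ge m$. If $u\in D$ and $v\in D_u(C)$, then $\{u,u+v,uv\}\subset C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Apply Theorem \ref{thm_color} to any invariant mean. Sets of positive measure are infinite. We can therefore choose $x\in D\setminus\{1\}$ and then $y\in D_x(C)\setminus\{0,1,x/(x-1)\}$, both outside the given finite set. Then $x$, $x+y$ and $xy$ are distinct elements of $C$.
\end{proof}

\section{Some concluding remarks}\label{sec_remarks}

In this section $(F_N)$ is a fixed double F\o lner sequence, and all means are of the form \eqref{eq_mean}.

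\subsection{}
Given a finite coloring, let $D^*$ be the set of $u\in K^*$ such that $\bar d(D_u(C))>0$, where $C$ is the color of $u$. Then $D^*$ has positive \emph{lower} density. To see this, choose $\omega$ with $m(D^*)=\underline d(D^*)$, and note that $D^*$ contains the set $D$ of Theorem \ref{thm_color}.

\subsection{}
The density theorem \cite[Theorem 2.5]{BM1} follows with the same constant. Let $\delta=\bar d(E)>0$ and $\epsilon>0$. Choose $\omega$ with $m(E)=\delta$, and let $D=\{u\in K^*:m(D_u(E))>\delta^2-\epsilon\}$. Since $m(D_u(E))\le\delta$, we have
$$m(D_u(E))\le\delta^2-\epsilon+(\epsilon+\delta-\delta^2)1_D(u).$$
Averaging over $F_N$ and applying Theorem \ref{thm_ergodic} to $\Omega=K$, $\mu=m$ and $B=E$, we find that
$$\underline d(D)\ge\frac{\epsilon}{\epsilon+\delta-\delta^2}.$$
Moreover, $\bar d\big((E-u)\cap(E/u)\big)>\delta^2-\epsilon$ for every $u\in D$.

\subsection{}
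Estimate \eqref{eq_second} also gives the norm convergence in \cite[Lemma 3.2]{BM1}. Let $\AK$ act unitarily on a Hilbert space, let $P$ be the orthogonal projection onto the invariant vectors, and let $\|f\|\le1$. Taking $g_0$ to be the identity, we claim that
$$w_N:=\frac1{|F_N|}\sum_{u\in F_N}g_uf\longrightarrow Pf.$$
We use the notation of the proof of Theorem \ref{thm_key}, applied to the real part of the inner product. For fixed $b_1,\dots,b_n\in K^*$, the F\o lner property shows that $w_N$ differs from the average of $W$ over $u\in F_N$ by a vector whose norm tends to $0$. By convexity, $\lim_{N\to\omega}\|w_N\|^2\le\E_u\|W\|^2$. Average over $b_1,\dots,b_n$, use \eqref{eq_second}, and let $n\to\infty$. Since $w_N\in\Cf$ and $\omega$ is arbitrary, we get $\|w_N\|^2\to\inf_{w\in\Cf}\|w\|^2$.

The closure of $\Cf$ has a unique element of least norm, which is therefore invariant. As $P$ takes the constant value $Pf$ on that closure, this element is $Pf$. Hence
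$$\|w_N-Pf\|^2=\|w_N\|^2-\|Pf\|^2\longrightarrow0.$$
For an ergodic action on a probability space, taking $f=1_B$ and pairing with $1_C$ shows that the averages of $\mu(A_{-u}B\cap M_{1/u}C)$ converge to $\mu(B)\mu(C)$. This is \cite[Theorem 2.11]{BM1}.

\end{document}
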